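\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cb}{Cb}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\stp}{stp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\jet}{Jet}
\DeclareMathOperator{\arc}{Arc}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\der}{Der}
\DeclareMathOperator{\lie}{Lie}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\C}{\mathcal C}
\newcommand{\PP}{\mathbf P}
\newcommand{\FF}{\mathbf F}
\newcommand{\mm}{\mathfrak m}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
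\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\begin{document}

\title[Jet spaces preserve internality to definable fields]{Differential-algebraic jet spaces of arbitrary dimension preserve internality to definable fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose $X$ is a partial differential-algebraic variety of any dimension. It is shown that the jet and arc spaces of $X$ at a generic point preserve internality to arbitrary definable subfields: whatever part of the space is internal over the point is internal over every base over which the point is. Chatzidakis, Harrison-Trainor and Moosa proved this for finite dimensional $X$ and the field of constants. In finite dimension, the families of minimal types whose internality is preserved are characterised, and for Manin kernels the answer is expressed through the Gauss--Manin connection. Examples show that preservation can fail for the Manin kernel of an abelian surface, and that for the constants it can fail at a Kolchin dense set of nongeneric points.
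\end{abstract}

\maketitle

\section{Introduction}

\noindent
This paper concerns the way in which the linearisations of a system of algebraic differential equations vary with the solution at which one linearises. These linearisations are organised into the {\em jet spaces} of Pillay and Ziegler~\cite{pz} and the {\em arc spaces} of Moosa, Pillay and Scanlon~\cite{mps}. We work in a saturated differentially closed field $(K,\Delta)$ of characteristic zero, with commuting derivations $\Delta=\{\partial_1,\dots,\partial_\ell\}$ and constants $\C$, over a fixed algebraically closed $\Delta$-subfield $k$. The following notion is due to Moosa~\cite{moishezon}, and its name comes from~\cite{chm}.

\begin{definition}
Let $\PP$ be an $\aut(K/k)$-invariant set of partial types. A stationary type $\tp(v/ka)$ {\em preserves $\PP$-internality} if $\stp(v/L)$ is almost $\PP$-internal for every $L\supseteq k$ such that $\stp(a/L)$ is almost $\PP$-internal.
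\end{definition}

Chatzidakis, Harrison-Trainor and Moosa~\cite[Theorem~1.2]{chm} proved that if $a$ is a generic point of a finite dimensional $\Delta$-variety, then the generic types of the jet spaces at $a$ preserve $\C$-internality. Jaoui, Jimenez and Pillay~\cite{jjp} later showed that the conclusion cannot be strengthened to uniform relative internality. As far as we know, the hypotheses have not been weakened. There are three of them: the variety is finite dimensional, the internality is to the constants, and the point is generic. Our main theorem removes the first and replaces the constants by any set of definable fields.

\begin{theorem}
\label{main}
Suppose $X$ is an irreducible $\Delta$-variety over $k$, of any dimension, and $a\in X$ is generic over $k$. Let $L\supseteq k$ be an algebraically closed $\Delta$-field, and let $\FF$ be a nonempty set of $L$-definable subfields of $K$ such that $\tp(a/L)$ is almost $\FF$-internal. Let $v$ be generic over $L\langle a\rangle$ in $\jet^m_\Delta(X)_a$ or in $\arc^m_\Delta(X)_a$. Then, for every finite tuple $w$ from $\acl(Lav)$,
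$$\stp(w/La)\text{ is almost $\FF$-internal}\iff\tp(w/L)\text{ is almost $\FF$-internal.}$$

The statement remains true if ``almost'' is deleted throughout and $\acl$ is replaced by $\dcl$. For arc spaces, both versions hold for every $\aut(K/L)$-invariant set $\FF$ of definable subfields.
\end{theorem}

When $X$ is finite dimensional its jet spaces are finite dimensional $\C$-vector spaces, and every jet is a sum of two generic ones. So the case $\FF=\{\C\}$ and $w=v$ gives the theorem of~\cite{chm}. In general the jet space is not internal to any proper subfield, and Theorem~\ref{main} says that as much of it preserves internality as possibly can. For the constants it takes the following form.

\begin{corollary}
\label{constants}
Let $X,a,L$ be as above, with $\tp(a/L)$ almost $\C$-internal, and let $v\in\jet^m_\Delta(X)_a$ be generic over $L\langle a\rangle$. Then every tuple from $\acl(Lav)$ that is finite dimensional over $L$ is almost $\C$-internal over $L$.
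\end{corollary}

When $\ell>1$ there are many definable fields, and those in Theorem~\ref{main} need not be defined over $k$. For example, let $X$ be given by $\partial_1x=x\partial_2x$ and $\partial_1y=x\partial_2y+y$, with generic point $a=(a_1,a_2)$, and let $L=\acl(ka_1)$. Then $\tp(a/L)$ is internal to $F=\ker(\partial_1-a_1\partial_2)$, and the tangent space at $a$ is a finite dimensional $F$-vector space. The theorem makes the tangent vectors $F$-internal over $L$.

Two difficulties are absent from~\cite{chm}. An infinitesimal motion of $a$ now moves the fields, and a jet space need not have a finite basis that can be used as a parameter. We overcome the first by a formal change of independent variables, and the second by a canonical base argument. The spaces are defined in \S\ref{prelims}, and Theorem~\ref{main} is proved in \S\ref{mainsect}.

One may then ask whether fields are needed at all. For minimal types, in the finite dimensional setting of~\cite{chm}, we give a necessary and sufficient condition. Recall that $\Delta$ acts on K\"ahler differentials by $\partial(f\,dg)=\partial f\,dg+f\,d\partial g$. A differential is {\em horizontal} if it is killed by $\Delta$. Call a finite dimensional stationary type $p\in S(B)$, where $B\supseteq k$, {\em parallelisable over $k$} if there is a model $M\supseteq B$ such that, for $c\models p|M$ and $E=\acl(Mc)$, the images of the horizontal elements of $\Omega_{E/k}$ span $\Omega_{E/M}$.

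\begin{theorem}
\label{minimal}
Let $\PP$ be an $\aut(K/k)$-invariant set consisting of $\C$ together with minimal types $\tp(c/B)$, where $B\supseteq k$ is an algebraically closed $\Delta$-field and $B\langle c\rangle$ has finite transcendence degree over $k$. The following are equivalent.
\begin{itemize}
\item[(i)] For every finite dimensional irreducible $\Delta$-variety $X$ over $k$, every generic $a\in X$ and every $m>0$, the generic type of $\jet^m_\Delta(X)_a$ preserves $\PP$-internality.
\item[(ii)] The same holds for $m=1$.
\item[(iii)] Each of the minimal types in $\PP$ is parallelisable over $k$.
\end{itemize}
\end{theorem}

Suppose $\Delta=\{\delta\}$. Some trivial types are parallelisable: for $\delta x=x^3-x^2$ the form $dx/(x^3-x^2)$ is horizontal. By the theorem of Hrushovski and Sokolovi\'c (see~\cite{marker}), the nontrivial minimal types are, up to nonorthogonality, the generic types of $\C$ and of the Manin kernels below. For these the condition can be made explicit. Given an abelian variety $A$, let $\nabla$ be the Gauss--Manin connection on $H^1_{\mathrm{dR}}(A^\vee)$, and let $U_A$ be the largest $\nabla_\delta$-stable subspace of $H^0(A^\vee,\Omega^1)$.

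\begin{theorem}
\label{manin}
Let $A$ be a simple abelian variety over an algebraically closed $\delta$-field $B\supseteq k$, not isogenous to one defined over $\C$. The generic type of the Manin kernel of $A$ is parallelisable over $k$ if and only if $\nabla_DU_A\subseteq U_A$ for every $D\in\der_k(B)$.
\end{theorem}

The condition holds when $A$ is defined over $k$, and also when $U_A=0$, which includes the case of elliptic curves. Theorems~\ref{minimal} and~\ref{manin} are proved in \S\ref{minsect}.

In \S\ref{examplesect} we rule out three further strengthenings. The condition of Theorem~\ref{manin} fails for a certain abelian surface, so jet spaces do not preserve internality to the nontrivial minimal types. The last sentence of Theorem~\ref{main} is false for jet spaces. Finally, genericity of $a$, which by~\cite[\S4]{chm} cannot simply be dropped, cannot even be replaced by membership in a dense Kolchin open set. We do not determine exactly which nongeneric points satisfy the conclusion, nor do we list the parallelisable trivial types.

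\bigskip
\section{Preliminaries on differential jet and arc spaces}
\label{prelims}

\noindent
Parameter sets and models are small, and $\Delta$-varieties are Kolchin closed subsets of some $K^n$. We write {\em $B$-invariant} for $\aut(K/B)$-invariant. If $\PP$ is a set of partial types, $\PP_M$ denotes the set of realisations of those members of $\PP$ that are over $M$. For $B$-invariant $\PP$, the type $\stp(a/B)$ is {\em $\PP$-internal} if $a\in\dcl(M,\PP_M)$ for some model $M\supseteq B$ with $a\ind_BM$. It is {\em almost $\PP$-internal} if this holds with $\acl$.

Both properties pass to extensions, to nonforking restrictions over which $\PP$ is still invariant, and to concatenations of tuples. An almost internal type is interalgebraic with an internal one. If $e=\cb(\stp(yz/B))$, then $e\in\acl(B)$ and $e$ is definable over a finite Morley sequence in $\stp(yz/B)$. If moreover $z\in\acl(By)$ then $z\in\acl(ey)$, and likewise for $\dcl$. See~\cite{gst} for all of this.

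\begin{fact}[Cassidy~\cite{cassidy72}]
\label{linear}
Every definable subgroup of $(K^n,+)$ is the zero set of finitely many homogeneous linear $\Delta$-polynomials. In particular it is a $\C$-vector space, and is connected.
\end{fact}

Fix $m>0$ and write $K[\epsilon]$ for $K[\epsilon]/(\epsilon^{m+1})$, with $\Delta$ acting on coefficients. An {\em arc} of a $\Delta$-field $E\supseteq k$ is a $\Delta$-homomorphism of $k$-algebras
$$\phi=\phi_0+\phi_1\epsilon+\dots+\phi_m\epsilon^m:E\to K[\epsilon]$$
in which $\phi_0$ is the inclusion. As a set of parameters, $\phi(c)$ stands for all the coefficients $\phi_0(c),\dots,\phi_m(c)$.

Let $\mathcal H(E)$ be the $E$-algebra generated by symbols $y^{(j)}$, for $y\in E$ and $1\leq j\leq m$, subject to the relations that make $y\mapsto y+\sum_j y^{(j)}\epsilon^j$ a $k$-algebra homomorphism. The rule $\partial(y^{(j)})=(\partial y)^{(j)}$ makes it a $\Delta$-ring, and arcs are the $\Delta$-homomorphisms $\mathcal H(E)\to K$ over $E$. By Hensel's lemma, $\mathcal H(E)$ is the polynomial ring over $E$ in the $y_i^{(j)}$, for any transcendence basis $(y_i)$ of $E$ over $k$. We call $\phi$ {\em generic} over a $\Delta$-field $B\supseteq E$ if $B\otimes_E\mathcal H(E)\to K$ is injective. Equivalently, the $\phi_j(y_i)$ with $j\geq1$ are algebraically independent over $B$. Saturation, quantifier elimination and extension of transcendence bases now give the following.

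\begin{fact}
\label{arcfacts}
Let $k\subseteq E_0\subseteq E\subseteq B$ be $\Delta$-fields.
\begin{itemize}
\item[(a)] Arcs of $E$ that are generic over $B$ exist. They are the realisations of the nonforking extension to $B$ of a single stationary type over $E$.
\item[(b)] The restriction to $E_0$ of such an arc is again generic over $B$.
\item[(c)] For any arc $\phi$ of $E$, if $y\in E$ is algebraic over $E_0$ then $\phi(y)\in\dcl(y,\phi(E_0))$.
\end{itemize}
\end{fact}

Now let $X$ be an irreducible $\Delta$-variety over $k$, let $a\in X$, and let $\mm$ be the maximal ideal of $a$ in the $\Delta$-coordinate ring $K\{X\}$. The {\em arc space} $\arc^m_\Delta(X)_a$ is the set of $K[\epsilon]$-points of $X$ reducing to $a$. The {\em jet space} is
$$\jet^m_\Delta(X)_a:=\{v\in\hom_K(\mm/\mm^{m+1},K):v\partial=\partial v\text{ for all }\partial\in\Delta\}.$$
For algebraic $D$-varieties this is the definition used in~\cite{pz,chm}, and it yields a $\C$-vector space whose bases are $K$-bases of $\hom_K(\mm/\mm^{m+1},K)$. For $m=1$ it is Kolchin's tangent space. Compare~\cite{ms} for another treatment of jets in infinite dimension.

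Suppose that $a$ is generic over $k$, so that $K\{X\}=K\otimes_kk\{a\}$. Then $\phi\mapsto\phi(a)$ identifies the arcs of $k\langle a\rangle$ with $\arc^m_\Delta(X)_a$. Choose a transcendence basis $(y_i)$ of $k\langle a\rangle$ over $k$ inside $k\{a\}$, and put $\eta_i=1\otimes y_i-y_i\otimes1$. By Hensel's lemma again,
$$K\{X\}/\mm^{m+1}=K[\eta_1,\eta_2,\dots]/(\eta_1,\eta_2,\dots)^{m+1}.$$
We identify a jet $v$ with its countably many {\em coordinates} $v(\eta^\alpha)$, for $0<|\alpha|\leq m$. The equations of the jet space express the derivatives of each coordinate as $k\langle a\rangle$-linear combinations of coordinates. A jet is {\em generic} over a $\Delta$-field $B\supseteq k\langle a\rangle$ if its coordinates are algebraically independent over $B$. Such jets exist, because $\Delta$ extends to the symmetric algebra of $\mm/\mm^{m+1}$.

Let $\pi$ be the projection onto finitely many coordinates, and $J:=\pi(\jet^m_\Delta(X)_a)$. This is a type-definable group, so by $\omega$-stability it is definable over $k\langle a\rangle$. If $v$ is generic over $B$ then $\pi(v)$ is generic in $J$ over $B$, since a $\Delta$-polynomial over $B$ that vanishes at $v$ vanishes at all jets.

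An arc $\phi$ at $a$ induces a $K$-linear map $\mm/\mm^{m+1}\to K[\epsilon]$ commuting with $\Delta$. Its coefficients are jets $\phi^{[1]},\dots,\phi^{[m]}$, definable over $k$ and $\phi(a)$. The next lemma will let us pass from arcs to jets.

\begin{lemma}
\label{span}
Let $(\psi_n)_{n<\omega}$ be an independent sequence of generic arcs at $a$ over $B\supseteq k\langle a\rangle$. No proper definable subgroup of $J$ contains all the $\pi(\psi_n^{[j]})$.
\end{lemma}

\begin{proof}
By Fact~\ref{linear}, a proper definable subgroup is killed by a homogeneous linear $\Delta$-polynomial $\Lambda$ that does not kill $J$. There is $\mu\in\mm/\mm^{m+1}$ with $\Lambda(\pi(v))=v(\mu)$ for all jets $v$, and necessarily $\mu\neq0$. Write $\mu$ as a polynomial in the $\eta_i$, and let $\mu_j$ be its nonzero homogeneous part of least degree $j$. By superstability, some $\phi=\psi_n$ is generic over the $\Delta$-field generated by $B$ and the coefficients of $\mu$. Then $\phi^{[j]}(\mu)=\mu_j\big(\phi_1(y_1),\phi_1(y_2),\dots\big)\neq0$.
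\end{proof}

\bigskip
\section{The Proof of Theorem~\ref{main}}
\label{mainsect}

\noindent
We treat arcs first. The starting point is Cassidy's description of the definable subfields~\cite{cassidy89}, which we need in coordinates.

\begin{lemma}
\label{coordinates}
Let $F$ be a subfield of $K$ definable over a model $M$. There are $x_1,\dots,x_\ell\in M$, commuting derivations $D_1,\dots,D_\ell$ in the $M$-span of $\Delta$, and $s\leq\ell$, such that $(\partial_jx_i)$ is invertible, $(D_jx_i)$ is the identity matrix, and
$$\partial_j=\sum_i(\partial_jx_i)D_i,\qquad F=\bigcap_{i>s}\ker D_i.$$
\end{lemma}

\begin{proof}
Call $(\partial_1y,\dots,\partial_\ell y)$ the gradient of $y$. Choose $x_1,\dots,x_s\in F$ whose gradients form a basis for the $K$-span of the gradients of elements of $F$. Add $x_{s+1},\dots,x_\ell\in K$ so that $(\partial_jx_i)$ is invertible. As $M$ is a model, all these can be found in $M$. Define the $D_i$ by the displayed equations. Then $(D_jx_i)$ is the identity. Each $[D_i,D_j]$ is a linear combination of $\Delta$ killing $x_1,\dots,x_\ell$, so it is zero. By the choice of $x_1,\dots,x_s$ we have $F\subseteq F':=\bigcap_{i>s}\ker D_i$.

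Suppose a linear operator $\sum f_\alpha D^\alpha$ kills $F$. Applying it to the monomials in $x_1,\dots,x_s$, in order of degree, we find that $f_\alpha=0$ whenever $\alpha_{s+1}=\dots=\alpha_\ell=0$. So it kills $F'$, and $F=F'$ by Fact~\ref{linear}.
\end{proof}

An arc need not send elements of $F$ into $F[\epsilon]$, because it moves the parameters of $F$. We correct this by a formal version of the classical hodograph transformation, taking the $\phi(x_i)$ as new independent variables.

\begin{proposition}
\label{hodograph}
Let $F$ be a subfield of $K$ definable over a model $M\supseteq k$, and let $\phi$ be an arc of a $\Delta$-field $E\supseteq M$. Then $\phi(y)\in\dcl(\phi(M),F)$ for all $y\in F\cap E$.
\end{proposition}

\begin{proof}
With the notation of Lemma~\ref{coordinates}, put $\xi_i=\phi(x_i)-x_i\in\epsilon K[\epsilon]$. Define
$$\tau:K[\epsilon]\to K[\epsilon],\qquad\tau(r)=\sum_{\alpha\in\mathbb N^\ell}\frac{\xi^\alpha}{\alpha!}D^\alpha r.$$
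The sum is finite. The map $\tau$ is additive, commutes with multiplication by $\epsilon$, and is the identity modulo $\epsilon$, so it is bijective. Differentiating term by term gives
$$D_j\tau(r)=\tau(D_jr)+\sum_i(D_j\xi_i)\,\tau(D_ir)=\sum_iD_j\big(\phi(x_i)\big)\,\tau(D_ir).$$
Since each $\partial_j$ is a linear combination of $D_1,\dots,D_\ell$, it follows that
\begin{equation}
\label{chain1}
\partial_j\tau(r)=\sum_i\partial_j\big(\phi(x_i)\big)\,\tau(D_ir).
\end{equation}
On the other hand, applying $\phi$ to $\partial_jy=\sum_i(\partial_jx_i)D_iy$ gives
\begin{equation}
\label{chain2}
\partial_j\phi(y)=\sum_i\partial_j\big(\phi(x_i)\big)\,\phi(D_iy).
\end{equation}
Take $r=\tau^{-1}(\phi(y))$. The matrix $\big(\partial_j\phi(x_i)\big)$ is invertible, so~(\ref{chain1}) and~(\ref{chain2}) yield $\tau(D_ir)=\phi(D_iy)$ for all $i$. As $y\in F$, we get $D_ir=0$ for $i>s$. Hence $r$ and all the $D^\alpha r$ have their coefficients in $F$. The formula $\phi(y)=\tau(r)$ now expresses $\phi(y)$ in terms of the $\xi_i$ and elements of $F$.
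\end{proof}

The next step works for any invariant set of types, and will be used again in \S\ref{minsect}. The canonical base argument in it is modelled on one from~\cite[\S3]{jjp}.

\begin{proposition}
\label{descent}
Let $L\supseteq k$ be an algebraically closed $\Delta$-field, $\PP$ an $L$-invariant set of partial types, and $a$ a finite tuple. Suppose $M\supseteq L$ is a model and $c$ is a finite tuple from $\PP_M$ such that, with $E=M\langle c\rangle^{\alg}$,
\begin{itemize}
\item[(i)] $a\ind_LM$ and $a\in\acl(Mc)$, and
\item[(ii)] $\phi(c)\in\acl(\phi(M),\PP_M)$ for every arc $\phi$ of $E$.
\end{itemize}
Let $v$ be an arc of $k\langle a\rangle$ that is generic over $L\langle a\rangle$, and let $w\in\acl(Lav)$. If $\stp(w/La)$ is almost $\PP$-internal, then so is $\tp(w/L)$. The same holds with $\dcl$ in place of $\acl$ and ``almost'' deleted.
\end{proposition}

\begin{proof}
Let $\phi$ be an arc of $E$ generic over $E$. By Fact~\ref{arcfacts}(a) and~(b), after moving $vw$ by an automorphism over $L\langle a\rangle^{\alg}$, we may assume that $v=\phi(a)$. Then $v\ind_{La}M$, so $w\ind_LM$ by~(i). It therefore suffices to show that $\tp(w/M)$ is almost $\PP$-internal.

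Let $u=\phi(M)$, which contains $M$. The restriction of $\phi$ to $M$ is generic over $E$, so
\begin{equation}
\label{indep}
u\ind_Mc.
\end{equation}
By~(ii) there is a finite tuple $d$ from $\PP_M$ with $\phi(c)\in\acl(ud)$. By~(i) and Fact~\ref{arcfacts}(c), $v\in\acl(u,\phi(c))$, and hence $w\in\acl(ud)$. Setting $e=\cb(\stp(cdw/u))$, we get $w\in\acl(ecd)$. So we need only show that $\tp(e/M)$ is almost $\PP$-internal.

Take a Morley sequence $(c_id_iw_i)_{i\leq n}$ in $\stp(cdw/u)$ over which $e$ is definable, and write $\bar c=c_1\dots c_n$. By~(\ref{indep}) we have $u\ind_M\bar c$. As $e$ is algebraic over $u$, also $e\ind_M\bar c$. Now $\stp(w/Mc)$ extends $\stp(w/La)$, so $\stp(dw/Mc)$ is almost $\PP$-internal. The same is then true of its $M$-conjugates $\stp(d_iw_i/Mc_i)$, and of their extensions $\stp(d_iw_i/M\bar c)$. Thus $\stp(e/M\bar c)$ is almost $\PP$-internal, and so is its nonforking restriction $\tp(e/M)$.

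The second version is proved by the same words, with the stated substitutions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for arc spaces]
The implication from right to left holds because internality passes to extensions. For the converse, let $\FF$ be $L$-invariant. Choose a model $M\supseteq L$ and a tuple $c$ from $\FF_M$ witnessing the (almost) internality of $\tp(a/L)$. Proposition~\ref{hodograph}, applied to each coordinate of $c$, gives hypothesis~(ii) of Proposition~\ref{descent} with $\dcl$. That proposition finishes the proof.
\end{proof}

For jets we need to know that the internal part of the generic type of a group comes from a quotient group. The proof is Hrushovski's stabiliser argument; see~\cite{poizat}.

\begin{lemma}
\label{quotient}
Let $J$ be a connected commutative group definable over $B$, let $g\in J$ be generic over $B$, and let $\PP$ be $B$-invariant. Suppose $w\in\dcl(Bg)$ and $\tp(w/B)$ is $\PP$-internal. Then there is a $B$-definable subgroup $S\leq J$ such that the generic type of $J/S$ is $\PP$-internal and $w\in\dcl(B,g+S)$.

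If $B=\acl(B)$, $w\in\acl(Bg)$, and $\tp(w/B)$ is almost $\PP$-internal, then the same holds with $w\in\acl(B,g+S)$.
\end{lemma}

\begin{proof}
For the second statement, replace $w$ by an interalgebraic tuple of internal type, and then by a code for its finite set of conjugates over $Bg$. This reduces it to the first.

So write $w=f(g)$ with $f$ definable over $B$. Let $S$ be the set of $h\in J$ such that $f(x+h)=f(x)$ for $x$ generic over $Bh$. It is a subgroup, and it is $B$-definable by definability of types. Let $q=\tp(x,f(x+g)/Bg)$, where $x$ is generic over $Bg$. If $\sigma\in\aut(K/B)$ fixes $\cb(q)$ then $\sigma(g)-g\in S$. Hence $g+S$ is definable over $B$ and a finite Morley sequence $(x_i,f(x_i+g))_i$ in $q$. The tuple $(x_i)_i$ is independent from $g$ over $B$, and each $f(x_i+g)$ realises $\tp(w/B)$. So $\tp(g+S/B)$ is $\PP$-internal.

Finally, suppose $g'\in g+S$ is also generic in $J$ over $B$. Take $h$ generic in $S$ over $Bgg'$. Then so is $h'=h+g-g'$, and $f(g)=f(g+h)=f(g'+h')=f(g')$. Thus $w\in\dcl(B,g+S)$.
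\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for jet spaces]
Again only the implication from left to right needs proof. Let $B=\acl(La)$. Choose a projection $\pi$ onto finitely many coordinates with $w\in\acl(B,\pi(v))$, and let $J$ be the image of the jet space. Lemma~\ref{quotient} gives a $B$-definable quotient $H=J/S$, with $\FF$-internal generic type, such that $w\in\acl(B,\pi(v)+S)$. Over any parameters, each element of $H$ is a sum of two generics. So by compactness there are $F_1,\dots,F_r\in\FF$ and a definable surjection $f$ onto $H$ from a definable subset of $F_1\times\dots\times F_r$.

Let $(\psi_n)$ be as in Lemma~\ref{span}, and let $\Sigma\subseteq H$ be the countable set of images of the $\pi(\psi_n^{[j]})$. Each element of $\Sigma$ is $\FF$-internal over $B$ and definable over $B$ and a generic arc. By the case of arc spaces, it is almost $\FF$-internal over $L$. We claim that
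\begin{equation}
\label{rigid}
H\subseteq\dcl(B,\Sigma,F_1,\dots,F_r).
\end{equation}
Suppose $\sigma\in\aut(K)$ fixes $B\cup\Sigma\cup F_1\cup\dots\cup F_r$ pointwise. Then $\sigma$ acts on $H$ as a group automorphism. This action is definable, because $\sigma(f(d))=f^\sigma(d)$, where $f^\sigma$ is obtained by applying $\sigma$ to the parameters of $f$. Its fixed points therefore form a definable subgroup containing $\Sigma$, which is all of $H$ by Lemma~\ref{span}. Since $F_1\cup\dots\cup F_r$ is stably embedded, (\ref{rigid}) follows; see the appendix to~\cite{ch}.

The fields $F_i$ are defined over $L$. So every element of $B\cup\Sigma\cup F_1\cup\dots\cup F_r$ is almost $\FF$-internal over $L$, and by~(\ref{rigid}) so is $w$. For the version without ``almost'', take $B=L\langle a\rangle$ and use $\dcl$ throughout.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{constants}]
Let $w\in\acl(Lav)$ be finite dimensional over $L$, and let $B,\pi,J$ be as in the last proof. Apply Lemma~\ref{quotient} to the set of all finite dimensional types. We get $w\in\acl(B,\pi(v)+S)$ with $J/S$ finite dimensional. By Fact~\ref{linear}, $J/S$ is definably isomorphic to a subgroup of some $(K^n,+)$, so it is a finite dimensional $\C$-vector space. Hence $\stp(w/La)$ is almost $\C$-internal, and Theorem~\ref{main} applies.
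\end{proof}

\bigskip
\section{The Proofs of Theorems~\ref{minimal} and~\ref{manin}}
\label{minsect}

\noindent
For fields $k\subseteq E\subseteq E'$ we regard $E'\otimes_E\Omega_{E/k}$ as a subspace of $\Omega_{E'/k}$. A model $M$ as in the definition of parallelisability will be called a {\em witness}. Any model containing a witness is again a witness. The following lemma takes the place of Proposition~\ref{hodograph}.

\begin{lemma}
\label{forms}
Suppose $M$ witnesses that $\tp(c/M)$ is parallelisable over $k$, and let $E=\acl(Mc)$. Then $\phi(c)\in\acl(\phi(M),c,\C)$ for every arc $\phi$ of $E$.
\end{lemma}

\begin{proof}
Let $\omega_1,\dots,\omega_n\in\Omega_{E/k}$ be horizontal, with images spanning $\Omega_{E/M}$. An arc $\phi$ induces a map
$$\phi^*:\Omega_{E/k}\to K[\epsilon]/(\epsilon^m),\qquad f\,dg\mapsto\phi(f)\,\frac{d}{d\epsilon}\phi(g),$$
which commutes with $\Delta$. So the coefficients of the $\phi^*\omega_i$ form a tuple $\gamma$ of constants.

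Suppose $\psi$ is an arc of $E$ that agrees with $\phi$ on $M$ and has $\psi^*\omega_i=\phi^*\omega_i$ for all $i$. Assume $\phi\equiv\psi$ modulo $\epsilon^j$, where $1\leq j\leq m$. Then $D=\phi_j-\psi_j$ is an $M$-linear derivation $E\to K$, and
$$\phi^*\omega-\psi^*\omega\equiv j\epsilon^{j-1}\langle D,\omega\rangle\pmod{\epsilon^j}$$
for all $\omega$. So $D$ annihilates every $\omega_i$, and hence $D=0$. By induction $\psi=\phi$. Applying this to the conjugates of $\phi$ shows that $\phi(c)\in\dcl(E,\phi(M),\gamma)$.
\end{proof}

For the converse direction we prove a little more than is needed.

\begin{lemma}
\label{necessary}
Let $X$ be a finite dimensional irreducible $\Delta$-variety over $k$ with generic point $a=bc$, and let $B=\acl(kb)$. Let $v\in\jet^1_\Delta(X)_a$ be generic over $B\langle c\rangle$. If $\tp(v/B)$ is almost internal to the set of all minimal types, then $\tp(c/B)$ is parallelisable over $k$.
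\end{lemma}

\begin{proof}
Let $\bar v$ be a $\C$-basis of $\jet^1_\Delta(X)_a$ consisting of generics over $B\langle c\rangle$. There is a model $M\supseteq B$ with $c\bar v\ind_BM$ such that $\bar v$ is algebraic over $M$ and finitely many realisations of minimal types over $M$. After enlarging $M$, those that are nonorthogonal to $\C$ are algebraic over $M$ and a tuple $\gamma$ of constants. Call the others $d_1,\dots,d_r$.

Over $Mc\gamma d_1\dots d_{i-1}$, the strong type of $\bar v$ is $\C$-internal, while that of $d_i$ is algebraic or orthogonal to $\C$. Hence $\bar v\ind_{Mc\gamma}d_1\dots d_r$, and so $\bar v\in\acl(Mc\gamma)$. With $E=\acl(Mc)$, this gives $\jet^1_\Delta(X)_a\subseteq\acl(E,\C)$.

Now choose a basis of $\jet^1_\Delta(X)_a$ in a differential closure of $E$. That field has the same constants as $E$, so it is independent from $\C$ over $E$. The basis therefore lies in $E$. Since $\mm/\mm^2=K\otimes\Omega_{k\langle a\rangle/k}$, the dual basis is a horizontal basis of $E\otimes\Omega_{k\langle a\rangle/k}\subseteq\Omega_{E/k}$. Its image spans $\Omega_{E/M}$, because $E$ is algebraic over the compositum of $M$ and $k\langle a\rangle$.
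\end{proof}

\begin{proof}[Proof of Theorem~\ref{minimal}]
Clearly (i) implies (ii). Given $\tp(c/B)\in\PP$, write $B=\acl(kb)$ and let $X$ be the Kolchin locus of $bc$ over $k$. Lemma~\ref{necessary} shows that (ii) implies (iii).

Assume (iii), and suppose $\tp(a/L)$ is almost $\PP$-internal, where $L=\acl(L)\supseteq k$. Choose a model $M\supseteq L$ with $a\ind_LM$, and a tuple $c=(c_1,\dots,c_r)$ from $\PP_M$ with $a\in\acl(Mc)$. Discard any $c_i$ that lie in $M$. By minimality, each of the rest is a constant or realises the nonforking extension to $M$ of a type in $\PP$. Enlarging $M$ independently from $ac$, we may assume that it is a witness for all these types.

An arc sends a constant into $\C[\epsilon]$. Together with Lemma~\ref{forms}, this gives hypothesis~(ii) of Proposition~\ref{descent}. If $\phi$ is a generic arc at $a$ over $L\langle a\rangle$, then each $\phi^{[j]}$ is $\C$-internal over $La$, as $X$ is finite dimensional. So by that proposition each $\phi^{[j]}$ is almost $\PP$-internal over $L$. By Lemma~\ref{span}, jets of this form span $\jet^m_\Delta(X)_a$ over $\C$. Hence every jet at $a$ is almost $\PP$-internal over $L$, which proves~(i).
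\end{proof}

For the rest of this section $\Delta=\{\delta\}$. We use the following description of Manin kernels. See~\cite{buium,marker} and~\cite[\S\S2--3]{bp}, and~\cite{mm,fm} for the comparison with the Gauss--Manin connection.

\begin{fact}
\label{maninfacts}
Let $A$ be an abelian variety over an algebraically closed $\delta$-field $B$, and let $\tilde A$ be its universal vector extension. Let $W\subseteq\lie\tilde A$ be the Lie algebra of the vector part.
\begin{itemize}
\item[(a)] The group $\tilde A$ has no nontrivial affine quotient. Every derivation $D$ of $B$ extends uniquely to a derivation $\tilde D$ of the structure sheaf of $\tilde A$ that is compatible with the group law. In particular, $D\mapsto\tilde D$ is $B$-linear and preserves brackets.
\item[(b)] The formula $\nabla_D\xi=[\tilde D,\xi]$ defines a connection on the space $\lie\tilde A$ of invariant vector fields. It is the Gauss--Manin connection under the identification of $W\subseteq\lie\tilde A$ with $H^0(A^\vee,\Omega^1)\subseteq H^1_{\mathrm{dR}}(A^\vee)$.
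\item[(c)] The points of $\tilde A$ at which $\delta$ agrees with $\tilde\delta$ form a connected, Zariski dense, definable subgroup $\tilde A^\delta$. Its generic point generates the $\delta$-field $(B(\tilde A),\tilde\delta)$. The image of that point in $A$ is generic in the Manin kernel, and generates the $\delta$-subfield $B(\tilde A/U_A)$.
\end{itemize}
\end{fact}

\begin{proof}[Proof of Theorem~\ref{manin}]
Fix any model $M\supseteq B$ and extend scalars to $M$. This affects neither the formation of $U=U_A$ nor the condition on it. Let $N=M(\tilde A/U)\subseteq\tilde N=M(\tilde A)$, embedded in $K$ as in Fact~\ref{maninfacts}(c), and let $E\subseteq\tilde E$ be their algebraic closures. We show that $M$ is a witness if and only if $U$ is stable under $\nabla_D$ for all $D\in\der_k(M)$.

\begin{claim}
\label{horizontal}
If $Q$ is a $\delta$-module over $M$, then every horizontal element of $\tilde E\otimes_MQ$ lies in $Q$.
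\end{claim}

\begin{proof}[Proof of Claim~\ref{horizontal}]
First we check that $\tilde N$, and hence $\tilde E$, has the same constants as $M$. Otherwise Lemma~\ref{quotient} gives an infinite $\C$-internal quotient of $\tilde A^\delta$. This is definably isomorphic to $G(\C)$ for a connected algebraic group $G$ over $\C$. Definable functions on $\tilde A^\delta$ are generically rational, so the quotient map extends to a surjective homomorphism of algebraic groups $\tilde A\to G$. By Fact~\ref{maninfacts}(a), $G$ is not affine. So $G$ has a nonzero quotient that is an abelian variety over $\C$, and this is also a quotient of $A$. That contradicts the hypothesis on $A$.

Now write a horizontal element as $\sum e_i\otimes q_i$ with the $e_i$ linearly independent over $M$, and let $Q_0$ be the $M$-span of the $q_i$. Reducing $\sum(\delta e_i\otimes q_i+e_i\otimes\delta q_i)=0$ modulo $\tilde E\otimes Q_0$ shows that $\delta Q_0\subseteq Q_0$. As $M$ is differentially closed, $Q_0$ has a horizontal basis. The coordinates of our element in that basis are constants, so they lie in $M$.
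\end{proof}

We view $(\lie\tilde A)^*$ as the space of invariant forms, so that $\Omega_{\tilde N/M}=\tilde N\otimes_M(\lie\tilde A)^*$ and $\Omega_{N/M}=N\otimes_MU^\perp$.

\begin{claim}
\label{lift}
Each $\lambda\in(\lie\tilde A)^*$ has a unique lift $\lambda^\natural\in\Omega_{\tilde N/k}$ that is annihilated by $\tilde D$ for all $D\in\der_k(M)$. The map $\lambda\mapsto\lambda^\natural$ is $M$-linear and commutes with $\delta$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{lift}]
Let $(t_i)$ be a transcendence basis of $M$ over $k$, and $D_i=\partial/\partial t_i$. Two lifts of $\lambda$ differ by a combination of the $dt_i$, which gives uniqueness and linearity. For existence, take any lift $\omega$. Both $\tilde A$ and $\omega$ are defined over the algebraic closure $M_0$ of a field generated over $k$ by finitely many $t_i$. If $D$ vanishes on $M_0$, then $\tilde D$ vanishes on $M_0(\tilde A)$ by the uniqueness in Fact~\ref{maninfacts}(a). It follows that the sum in
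\begin{equation}
\label{natural}
\lambda^\natural=\omega-\sum_i\langle\tilde D_i,\omega\rangle\,dt_i
\end{equation}
is finite, and that this form is annihilated by every $\tilde D$. Finally, $[\tilde\delta,\tilde D]$ is the canonical extension of $[\delta,D]\in\der_k(M)$, so
$$\langle\tilde D,\delta\lambda^\natural\rangle=\delta\langle\tilde D,\lambda^\natural\rangle-\langle[\tilde\delta,\tilde D],\lambda^\natural\rangle=0.$$
Hence $\delta\lambda^\natural=(\delta\lambda)^\natural$.
\end{proof}

By Claim~\ref{lift}, $Q:=\Omega_{M/k}\oplus\{\lambda^\natural:\lambda\in(\lie\tilde A)^*\}$ is a $\delta$-module over $M$ with $\Omega_{\tilde E/k}=\tilde E\otimes_MQ$. We finish by showing that the following are equivalent:
\begin{itemize}
\item[(A)] $M$ is a witness;
\item[(B)] $\lambda^\natural\in\Omega_{E/k}$ for all $\lambda\in U^\perp$;
\item[(C)] $\tilde D(N)\subseteq N$ for all $D\in\der_k(M)$;
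\item[(D)] $\nabla_DU\subseteq U$ for all $D\in\der_k(M)$.
\end{itemize}

Assume (A). By Claim~\ref{horizontal}, a horizontal element of $\Omega_{E/k}$ has the form $\beta+\lambda^\natural$ with $\beta\in\Omega_{M/k}$. Its image in $\Omega_{E/M}$ is $\lambda$, so $\lambda\in U^\perp$, and the $\lambda$ obtained in this way span $U^\perp$. This gives (B). Conversely, under (B), the lifts of a horizontal basis of $U^\perp$ show that $M$ is a witness.

Assume (B). For $f\in N$, the form $df$ is an $E$-linear combination of the $dt_i$ and the $\lambda^\natural$ with $\lambda\in U^\perp$. So $\tilde Df\in E\cap\tilde N=N$, which is (C). Conversely, under (C), we obtain (B) by taking $\omega\in\Omega_{N/k}$ in~(\ref{natural}).

Lastly, $N$ is the common kernel in $\tilde N$ of the vector fields in $U$, and $U$ is the set of invariant vector fields that kill $N$. For $\xi\in U$ and $f\in N$ we have $\xi(\tilde Df)=-(\nabla_D\xi)f$. So (C) and (D) are equivalent.
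\end{proof}

\bigskip
\section{Three Counterexamples}
\label{examplesect}

\noindent
We first show that the condition in Theorem~\ref{manin} can fail. Simple abelian varieties with $0\neq U_A\neq W$ are known; see~\cite{andre,df}. What we need is one for which $U_A$ is not stable in the directions transverse to $\delta$. We obtain it by letting $\delta$ follow the isoperiodic foliation, studied in genus two by McMullen~\cite{mcmullen}.

\begin{proposition}
\label{surface}
Let $\Delta=\{\delta\}$ and $k=\mathbb Q^{\alg}$. There is a finite dimensional irreducible $\delta$-variety $X$ over $k$, with generic point $a=bc$, such that for $B=\acl(kb)$:
\begin{itemize}
\item[(i)] $\tp(c/B)$ is minimal, and is the generic type of the Manin kernel of a simple abelian surface;
\item[(ii)] if $v\in\jet^1_\delta(X)_a$ is generic over $B\langle c\rangle$, then $\tp(v/B)$ is not almost internal to the set of all minimal types.
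\end{itemize}
\end{proposition}

\begin{proof}
Let $A$ be the generic principally polarised abelian surface, over the algebraic closure $B_0$ of the function field of the moduli space. It is simple. The polarisation identifies $\lie\tilde A/W$ with $W^*$. The Kodaira--Spencer map sends a derivation $D$ to the map $\kappa(D):W\to W^*$ induced by $\nabla_D$. It is an isomorphism from $\der_k(B_0)$ onto the space of symmetric maps~\cite[III.9]{fc}.

Let $\omega_1,\omega_2$ be a basis of $W$. Extend scalars to $B=B_0(s)^{\alg}$, with $s$ transcendental, and put $\omega=\omega_1+s\omega_2$. Choose $D_0\in\der_k(B)$ with $D_0s=0$ such that $\kappa(D_0)$ has kernel exactly $B\omega$. Then $\nabla_{D_0}\omega\in W$, say $\nabla_{D_0}\omega=\alpha\omega+\beta\omega_2$. Set $\delta=D_0-\beta\,\partial/\partial s$, and embed $(B,\delta)$ in $K$.

Now $\nabla_\delta\omega=\alpha\omega$, while $\kappa(\delta)=\kappa(D_0)\neq0$. So $A$ is not isogenous to an abelian variety over $\C$, and $U_A=B\omega$. But $\kappa(D)\omega\neq0$ for some $D\in\der_k(B)$, and then $\nabla_DU_A\not\subseteq U_A$. By Theorem~\ref{manin}, the generic type $\tp(c/B)$ of the Manin kernel is not parallelisable over $k$. Let $b$ be a transcendence basis of $B$ over $k$, let $X$ be the locus of $bc$, and apply Lemma~\ref{necessary}.
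\end{proof}

Next we show that the distinction between arcs and jets in Theorem~\ref{main} is necessary.

\begin{proposition}
\label{jetsfail}
Let $\ell=3$, and let $\FF$ be the set of all proper definable subfields of $K$. For suitable $k$ there are an irreducible $\Delta$-variety $X$ over $k$, a generic $a\in X$, a generic $v\in\jet^2_\Delta(X)_a$ and $w\in\dcl(kav)$, such that $\tp(a/k)$ and $\tp(w/ka)$ are $\FF$-internal but $\tp(w/k)$ is not almost $\FF$-internal.
\end{proposition}

\begin{proof}
Let $k=\mathbb Q(t)^{\alg}$, where $\partial_1t=1$ and $\partial_2t=\partial_3t=0$. Define $X\subseteq K^3$ by
$$x\in\C,\qquad\partial_1y=x\partial_2y,\quad\partial_3y=0,\qquad\partial_1z=\partial_2z=0.$$
Then $K\{X\}$ is the polynomial ring in $x$, the $\partial_2^iy$ and the $\partial_3^jz$. Each coordinate of the generic point $a=(a_1,a_2,a_3)$ lies in $\ker\partial_3$ or $\ker\partial_1$, so $\tp(a/k)$ is $\FF$-internal. Put
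$$D=\partial_1-a_1\partial_2,\qquad\eta=(y-a_2)-t(\partial_2a_2)(x-a_1),\qquad\zeta=z-a_3,$$
and let $w=v(\eta\zeta)$. We compute $D\eta=(x-a_1)(\partial_2y-\partial_2a_2)\in\mm^2$ and $D\zeta=0$. Hence $Dw=0$, and $\tp(w/ka)$ is $\FF$-internal. The elements $\partial_2^i\partial_3^j(\eta\zeta)=(\partial_2^i\eta)(\partial_3^j\zeta)$ are linearly independent in $\mm^2/\mm^3$. So the $\partial_2^i\partial_3^jw$ are algebraically independent over $k\langle a\rangle$.

Suppose $\tp(w/k)$ is almost $\FF$-internal. By Lemma~\ref{coordinates}, there is a model $M\supseteq k$ with $w\ind_kM$ and $w\in\acl(Me_1\dots e_n)$, where each $e_i$ is killed by some nonzero $D_i$ in the $M$-span of $\Delta$. Since $a_1=\partial_1w/\partial_2w$, we have $a_1\notin M$, and the $\partial_2^i\partial_3^jw$ are algebraically independent over $M(a_1)$.

It follows that in $\Omega_{K/M(a_1)}$ the element $dw$ generates a $K[\Delta]$-module isomorphic to $K[\Delta]/K[\Delta]D$. This is contained in the module generated by the $de_i$, so it is a subquotient of $\bigoplus_iK[\Delta]/K[\Delta]D_i$. The characteristic variety of a subquotient is contained in that of the module. So the plane $\xi_1=a_1\xi_2$ in $K^3$ is contained in the union of the planes defined by the symbols of the $D_i$. It must be one of them, which forces $a_1\in M$, a contradiction.
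\end{proof}

Finally we turn to genericity. The example in~\cite[\S4]{chm} exhibits failure along a single subvariety. This leaves open whether preservation holds at all points of some dense open set. It does not.

\begin{proposition}
\label{dense}
Let $\Delta=\{\delta\}$ and $k=\mathbb Q^{\alg}$. There is a finite dimensional irreducible $\delta$-variety $X$ over $k$ with a Kolchin dense set of points $a$ such that $\tp(a/k)$ is $\C$-internal, but $\tp(v/k)$ is not almost $\C$-internal for generic $v\in\jet^1_\delta(X)_a$.
\end{proposition}

\begin{proof}
Define $X\subseteq K^3$ by $\delta x=-x^2$, $\delta y=xyz$ and $\delta z=0$, so that $K\{X\}=K[x,y,z]$. For $n\in\mathbb N$ let $Z_n$ be the subvariety $z=n$. The generic points over $k$ of all the $Z_n$ form a Kolchin dense subset of $X$. Let $a=(x,y,n)$ be one of them, and fix $t$ with $\delta t=1$, independent from $a$. Both $1/x-t$ and $yx^n$ are constants, so $\tp(a/k)$ is $\C$-internal.

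A generic tangent vector $v=(\dot x,\dot y,\dot z)$ at $a$ has $\dot z\neq0$ and satisfies
$$\delta(\dot x/x)=-\dot x,\qquad\delta(\dot y/y)=n\dot x+x\dot z,\qquad\delta\dot z=0.$$
So $h=(\dot y/y+n\dot x/x)/\dot z$ satisfies $\delta h=x$. Suppose $\tp(v/k)$ is almost $\C$-internal. Then so is $\tp(h/k)$. Hence there are a model $M$ independent from $h$, and a finite tuple $e$ from $M$, such that $h$ is algebraic over the field $\C(e)$. The same then holds for every term of a Morley sequence $(h_i)_{i<\omega}$ in $\tp(h/M)$, so the $h_i$ have finite transcendence degree over $\C$.

However, $\delta h_i=1/(t+\gamma_i)$ for distinct constants $\gamma_i$. No nontrivial $\C$-linear combination of these is a derivative in $\C(t)$, as one sees from residues. By Ostrowski's theorem~\cite{kolchin}, the $h_i$ are algebraically independent over $\C(t)$. This is a contradiction.
\end{proof}

\begin{remark}
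In infinite dimension the genericity of $v$ in Theorem~\ref{main} is needed as well. Take $X=\C\times K$, with generic point $a=(\gamma,z)$, and $L=\acl(kz)$. Let $y$ be a generic solution of $\delta y=\gamma y$ over $La$. Then $v=(0,y)$ is a tangent vector at $a$, and both $\tp(a/L)$ and $\tp(v/La)$ are $\C$-internal. But $\tp(y/L)$ is the generic type of $\delta(\delta y/y)=0$, which is not almost $\C$-internal by~\cite[Lemma~4.2]{chm}.
\end{remark}

\end{document}
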